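\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\PPP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{definitions}[subsubsection]{Definitions}
\newtheorem{nothing}[subsubsection]{}
\newtheorem*{mainconjecture}{Main Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{reductiontheorem}{Reduction Theorem}

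\title{A Short Proof of the Rigidity of\\ Pham-Brieskorn Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chitayat and Dubouloz proved that the threefold $X_0^{a_0}+X_1^{a_1}+X_2^{a_2}+X_3^{a_3}=0$ has no non-trivial $\mathbb{G}_a$-action when no exponent is $1$ and at most one is $2$. We give a short self-contained proof. It uses neither polar cylinders nor any earlier rigidity theorem, not even for the cone over the Fermat cubic surface.
\end{abstract}

\section*{Introduction}

Let $\bk$ be an algebraically closed field of characteristic zero. Actions of $\mathbb{G}_a$ on an affine variety $\Spec B$ correspond to locally nilpotent derivations of $B$, and both the variety and the ring are said to be \textit{rigid} when the only such derivation is zero. A tuple $\ba=(a_0,\dots,a_n)$ of positive integers, with $n\geq 2$, determines the \textit{Pham-Brieskorn ring}
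$$B_\ba=\bk[X_0,\dots,X_n]/\langle X_0^{a_0}+\dots+X_n^{a_n}\rangle=\bk[x_0,\dots,x_n].$$
Rigidity can fail here for two evident reasons. An exponent equal to $1$ makes $B_\ba$ a polynomial ring. Two exponents equal to $2$ bring the equation to the form $uv+P(X_2,\dots,X_n)$, which is killed by $u\,\partial_{X_2}-(\partial_{X_2}P)\,\partial_v$. Call $\ba$ \textit{admissible} if neither occurs. The following goes back to \cite{KZ,FZ}.

\begin{mainconjecture}
The ring $B_\ba$ is rigid for every admissible tuple $\ba$.
\end{mainconjecture}

Kaliman and Zaidenberg \cite{KZ} settled $n=2$. The case $n=3$ includes the cone over the Fermat cubic surface, whose rigidity was proved by Cheltsov, Park and Won \cite{CPW1} after work of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ1,KPZ2}. Chitayat \cite{Thesis} reduced the case $n=3$ to the tuples $(2,3,4,12)$ and $(2,3,5,30)$, and Chitayat and Dubouloz \cite{CD} completed it. See \cite{Survey,DKKW} for recent surveys.

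The proof in \cite{CD}, which is the only one we know of, translates derivations into polar cylinders and arrives at eight del Pezzo surfaces. Four are treated by quoting the classification of \cite{CPW2}, which rests in turn on \cite{CPW1,KPZ2}. Two are treated by quoting computations of log canonical thresholds. The last two are transformed birationally into smooth del Pezzo surfaces, to which the classification is applied again. Our aim is to replace this whole chain, including the quoted theorems, by a short argument from textbook facts.

Say that $\ba$ is \textit{well-formed} if each $a_i$ divides the least common multiple of the others. This is the condition ``cotype $0$'' of \cite{CD}. One can reach it in a single step.

\begin{reductiontheorem}
Let $l=\lcm(a_0,\dots,a_{n-1})$ and suppose that $a_n\nmid l$. If $B_{a_0,\dots,a_{n-1},l}$ is rigid, then so is $B_{a_0,\dots,a_n}$.
\end{reductiontheorem}

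We then prove the theorem of \cite{CD} in its complete form, which covers the Veronese subrings $B_\ba^{(d)}$ for the natural grading.

\begin{maintheorem}
Let $\ba=(a_0,a_1,a_2,a_3)$ be admissible. Then $B_\ba$ is rigid. If $\ba$ is also well-formed, then $B_\ba^{(d)}$ is rigid for every $d\geq1$.
\end{maintheorem}

The proof runs as follows. Let $\ba$ be well-formed, let $S=\Proj B_\ba$, and let $D\neq0$ be a homogeneous locally nilpotent derivation. A computation with one differential form shows that each non-constant homogeneous element of $\ker D$ defines an anti-canonical $\Rat$-divisor on $S$ which is not log-canonical, and that one valuation $E$ detects this for all of them. As $\ker D$ is factorially closed, no hypersurface section of $S$ lies in all these divisors. So it suffices to find, for each $E$, a section which they would all have to contain. For five of the eight surfaces, including the two on which \cite{CD} concentrates, B\'ezout's inequality provides it. The other three have models of degree $2$, and one proposition deals with them together.

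Several ideas are borrowed. The passage to well-formed tuples and the list of eight cases come from \cite{Thesis,CD}. The use of a non-log-canonical anti-canonical divisor, and the device of varying it until a component disappears, come from \cite{KPZ2,CPW1,CPW2}. Proposition \ref{degreeTwo} is a form of the results of \cite[\S3.2]{CPW2}, and the last case of its proof follows their use of an inequality of Cheltsov \cite{Che}. Blowing up a cubic surface to reach degree $2$ is also an idea of \cite{CPW1}. The simplifications are these.
\begin{enumerate}[\rm(1)]
\item The reduction needs neither a division by cotype nor the case $n=2$.
\item Working in $\ker D$ removes Demazure's construction and polar cylinders, and disposes of the non-Fano cases at the same time.
\item The tuples $(2,3,4,12)$ and $(2,3,5,30)$ take a few lines, with no resolution or contraction.
\item In degree $2$, a single choice of anti-canonical curve serves for all positions of the center of $E$. The cubic follows without a discussion of its tangent sections.
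\end{enumerate}

Section \ref{Sec:Prelim} records the standard facts that we use and proves the required local inequalities. Section \ref{Sec:Red} contains the Reduction Theorem and a criterion for rigidity. Section \ref{Sec:Three} checks this criterion for $n=3$, and Section \ref{Sec:Higher} indicates what remains valid for larger $n$.

\section*{Assumptions, Conventions and Notation}

\begin{itemize}
\item The field $\bk$ is algebraically closed of characteristic zero. The Main Theorem over any field of characteristic zero follows by extension of scalars.
\item Points are closed points. Curves and surfaces are irreducible and reduced.
\item We put $L=\lcm(a_0,\dots,a_n)$ and grade the normal domain $B_\ba$ by $\deg x_i=w_i=L/a_i$. We also put
$$s=\sum_i w_i-L=L\Big(\sum_i\frac1{a_i}-1\Big).$$
\item For a graded ring $B$, we write $B^{(d)}=\bigoplus_i B_{di}$. This is the ring of invariants of $\mu_d\subset\mathbb{G}_m$.
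\item A divisor \textit{contains} a set if its support does. A tilde denotes a proper transform.
\end{itemize}

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Locally Nilpotent Derivations}

\begin{nothing}\label{lnd}
Let $B$ be a finitely generated $\bk$-domain and $D\neq0$ a locally nilpotent derivation of $B$. Put $A=\ker D$ and $F=\Frac A$. We use the following basic facts \cite{Fr}.
\begin{enumerate}[\rm(a)]
\item The ring $A$ is \textit{factorially closed}: every divisor in $B$ of a non-zero element of $A$ lies in $A$. For $g\in A$, the derivation $gD$ is locally nilpotent.
\item There is a \textit{local slice}, that is, an element $t\in B$ with $Dt\in A\setminus\{0\}$. For any such $t$, the ring $B_{Dt}=A_{Dt}[t]$ is a polynomial ring over $A_{Dt}$. In particular $(A\setminus\{0\})^{-1}B=F[t]$ and $B\cap F=A$.
\item If $B$ is $\mathbb{Z}$-graded, then it has a non-zero \textit{homogeneous} locally nilpotent derivation. Such a derivation has a graded kernel and a homogeneous local slice.
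\end{enumerate}
\end{nothing}

\begin{nothing}\label{converse}
Conversely, suppose that some localization $\Sigma^{-1}B$ of a finitely generated $\bk$-domain is a polynomial ring $R[t]$. Then $B$ is not rigid. Indeed, the elements of $\Sigma$ are units of $R[t]$, so they lie in $R$, and $g\,\partial/\partial t$ preserves $B$ for a suitable $g\in\Sigma$.
\end{nothing}

\subsection{Singularities of log pairs}

\begin{definitions}
Let $\Delta$ be a $\Rat$-divisor, not necessarily effective, on a normal $\Rat$-factorial surface $W$. Let $\sigma:W'\to W$ be proper and birational, with $W'$ smooth. The \textit{log pull-back} $\Delta'$ of $\Delta$ is defined by $K_{W'}+\Delta'=\sigma^*(K_W+\Delta)$, where $K_W$ and $K_{W'}$ are the divisors of the same rational $2$-form.

A curve $E\subset W'$, identified with its valuation $\ord_E$, is a \textit{prime divisor over $W$}, and $\sigma(E)$ is its \textit{center}. We write $c_E(W,\Delta)$ for the coefficient of $E$ in $\Delta'$. This number does not depend on $W'$ and is non-decreasing in $\Delta$. The pair $(W,\Delta)$ is \textit{log-canonical} at $q$ if $c_E(W,\Delta)\leq1$ for every $E$ whose center contains $q$.

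For projective $W$, an \textit{$E$-tiger} is an effective $\Rat$-divisor $\Delta\sim_\Rat-K_W$ with $c_E(W,\Delta)>1$. (The word is adapted from \cite{KMc}.) The log pull-back of an $E$-tiger is again an $E$-tiger, provided that it is effective.
\end{definitions}

Part (a) of the next lemma is inversion of adjunction, and part (b) is \cite[Theorem 13]{Che}. We include the usual induction, which proves both.

\begin{lemma}\label{local}
Let $q$ be a point of a smooth surface $W$ and let $\Omega$ be an effective $\Rat$-divisor. Let $C,C_1,C_2$ be curves through $q$ which are smooth at $q$ and not contained in $\Omega$, and let $\alpha,\alpha_1,\alpha_2\leq1$ be rational numbers.
\begin{enumerate}[\rm(a)]
\item If $(\Omega\cdot C)_q\leq1$, then $(W,\alpha C+\Omega)$ is log-canonical at $q$. In particular, taking $C$ general, $(W,\Omega)$ is log-canonical at $q$ if $\mult_q\Omega\leq1$.
\item If $C_1$ and $C_2$ are transversal at $q$ and
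$$\mult_q\Omega\leq1,\qquad(\Omega\cdot C_1)_q\leq2(1-\alpha_2),\qquad(\Omega\cdot C_2)_q\leq2(1-\alpha_1),$$
then $(W,\alpha_1C_1+\alpha_2C_2+\Omega)$ is log-canonical at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $m=\mult_q\Omega\leq1$, so every curve through $q$ has coefficient at most $1$. Any prime divisor over $W$ becomes a curve after finitely many blow-ups of its center \cite[Lemma 2.45]{KM}. By induction on their number, it suffices to blow up $q$ and to check that the log pull-back satisfies the hypotheses of (a) or of (b) at each point $q'$ of the exceptional curve $G$.

In (a) we may assume $\alpha=1$, so that the log pull-back is $\tilde C+mG+\tilde\Omega$. If $q'\notin\tilde C$, then (a) applies with the curve $G$, since $\tilde\Omega\cdot G=m\leq1$. If $q'\in\tilde C$, then (a) applies with the curve $\tilde C$, since $((mG+\tilde\Omega)\cdot\tilde C)_{q'}=(\Omega\cdot C)_q$.

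In (b) we have $m\leq2(1-\alpha_i)$ for $i=1,2$. So the coefficient $\gamma=\alpha_1+\alpha_2+m-1$ of $G$ is at most $1$. If $q'\notin\tilde C_1\cup\tilde C_2$, then (a) applies with $G$ as before. If, say, $q'\in\tilde C_1$, then (b) applies with $\tilde C_1$ and $G$, since
\begin{gather*}
\mult_{q'}\tilde\Omega\leq(\tilde\Omega\cdot G)_{q'}\leq m\leq\min\{1,\,2(1-\alpha_1)\},\\
(\tilde\Omega\cdot\tilde C_1)_{q'}\leq2(1-\alpha_2)-m\leq2(1-\gamma).\qedhere
\end{gather*}
\end{proof}

\subsection{Well-formed weighted hypersurfaces}

\begin{nothing}\label{setup}
Let $\ba=(a_0,\dots,a_3)$ be well-formed, and put $B=B_\ba$, $X=\Spec B$ and $S=\Proj B$. Well-formedness means that any three of the $w_i$ have greatest common divisor $1$. So $\mathbb{G}_m$ acts freely on the open set $X^\circ\subset X$ where at most one coordinate vanishes. The complement of $X^\circ$ has codimension $2$, and $X^\circ$ is a $\mathbb{G}_m$-torsor over the complement of a finite subset of $S$.

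The divisor on $X^\circ$ of a non-zero homogeneous fraction $\phi\in\Frac B$ therefore descends to a Weil divisor $\dv(\phi)$ on $S$. We have $\dv(\phi)\sim(\deg\phi)H$, where $H$ is the ample class given by any fraction of degree $1$. The usual formulas for weighted hypersurfaces \cite{Dol} read
$$-K_S\sim sH,\qquad H^2=\frac{L}{w_0w_1w_2w_3}.$$
\end{nothing}

\begin{nothing}\label{charts}
Let $p\in S$ with $x_i(p)\neq0$. The open set $D_+(x_i)$ is the quotient of the smooth surface $V=X\cap\{x_i=1\}$ by $\mu_{w_i}$, which acts freely outside a finite set. A point of $V$ above $p$ has a stabilizer of order
$$r_p=\gcd\{\,w_j: x_j(p)\neq0\,\},$$
and at least two indices $j$ occur here. For an effective $\Rat$-divisor $\Delta$ on $S$, let $\mult_p\Delta$ be the multiplicity of its pull-back to $V$ at such a point. If $r_p=1$, then $S$ is smooth at $p$ and this is the ordinary multiplicity. Passing to $V$ multiplies local intersection numbers by $r_p$, so
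\begin{equation}\label{bezout}
\mult_p\Delta\leq r_p\,\Delta\cdot Z\qquad\text{for every curve $Z\ni p$ not contained in $\Delta$.}
\end{equation}
A pair is log-canonical if and only if its pull-back by a finite cover \'etale in codimension one is so \cite[Proposition 5.20]{KM}. Hence $(S,0)$ is log-canonical. For the same reason, Lemma \ref{local}(a) on $V$ and \eqref{bezout} give the following.
\end{nothing}

\begin{lemma}\label{smallCurves}
Let $\Delta$ be an $E$-tiger on $S$ and let $p$ be a point of the center of $E$. Then $\mult_p\Delta>1$, and $\Delta$ contains every curve $Z\ni p$ with $r_p\,\Delta\cdot Z\leq1$.\qed
\end{lemma}

\section{Reductions of the Conjecture}\label{Sec:Red}

\subsection{Reduction to well-formed tuples}

The following argument merges the ideas behind \cite[Theorem 6.2]{DFM}, \cite[Lemma 3.1]{FM} and \cite[Proposition 4.9]{CDa1}, which are applied separately in \cite{CD}.

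\begin{proof}[Proof of the Reduction Theorem]
Put $B=B_\ba$, $x=x_n$, $b=\gcd(a_n,l)$ and $r=a_n/b>1$. Then $L=rl$, so $r$ divides $w_0,\dots,w_{n-1}$ and is prime to $w_n=l/b$. It follows that
$$B^{(r)}=\bk[x_0,\dots,x_{n-1},x^r]\cong B_{a_0,\dots,a_{n-1},b},$$
and that every homogeneous element of $B$ outside $B^{(r)}$ is divisible by $x$. Moreover,
$$B':=B^{(r)}[y]/\langle y^{w_n}-x^r\rangle\cong B_{a_0,\dots,a_{n-1},l}.$$
Let $D\neq0$ be a homogeneous locally nilpotent derivation of $B$, with $A$ and $F$ as in \ref{lnd}. We show that $B'$ is not rigid.

Suppose that $x\in A$. Choose $j\geq0$ so that the degree of $x^jD$ is divisible by $r$. Then $x^jD$ restricts to a locally nilpotent derivation of $B^{(r)}$, which is non-zero because $B$ is algebraic over $B^{(r)}$. It kills $x^r$, so it extends to a locally nilpotent derivation of $B'$ killing $y$.

Suppose that $x\notin A$. By factorial closedness, $x$ divides no non-zero element of $A$, so $A\subseteq B^{(r)}$. Let $t$ be a homogeneous local slice. Since $F(t)=\Frac B$, we have $t\notin B^{(r)}$, so $x$ divides $t$. As $x\in F[t]\setminus F$, this forces $x\in F^*t$. With $\Sigma=A\setminus\{0\}$ we thus have $\Sigma^{-1}B=F[x]$. Taking $\mu_r$-invariants gives $\Sigma^{-1}B^{(r)}=F[x^r]$. Hence $\Sigma^{-1}B'=F[y]$, and \ref{converse} applies.
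\end{proof}

\begin{corollary}\label{redCor}
For each $n\geq2$, the Main Conjecture in dimension $n$ follows from its well-formed case in dimension $n$.
\end{corollary}

\begin{proof}
If $\ba$ is admissible and not well-formed, reorder it so that $a_n\nmid l$. The tuple $(a_0,\dots,a_{n-1},l)$ is well-formed, and it is admissible because $l\geq3$.
\end{proof}

The Veronese subrings are handled by the next lemma. It is a special case of \cite[Theorem 1.2]{CDa2}, and we prove it directly.

\begin{lemma}\label{veronese}
In the setting of \ref{setup}, if $B$ is rigid, then so is $B^{(d)}$ for every $d\geq1$.
\end{lemma}

\begin{proof}
Suppose that $B^{(d)}$ is not rigid, and write $\Sigma^{-1}B^{(d)}=F[t]$ as in \ref{lnd}(b). Since $\mu_d$ acts freely on $X^\circ$, the finite map $X\to\Spec B^{(d)}$ is \'etale over all primes of height at most $1$. So $\Spec\Sigma^{-1}B$ is a connected finite \'etale cover of $\mathbb{A}^1_F$. In characteristic zero the affine line is geometrically simply connected, whence $\Sigma^{-1}B=F'[t]$ for a finite extension $F'$ of $F$. By \ref{converse}, $B$ is not rigid.
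\end{proof}

\subsection{Reduction to the existence of unavoidable elements}

We keep the setting of \ref{setup}.

\begin{definition}
Let $E$ be a prime divisor over $S$. A non-constant homogeneous element $f\in B$ is \textit{unavoidable for $E$} if every $E$-tiger on $S$ contains $V_+(f)$.
\end{definition}

\begin{proposition}\label{criterion}
If $B$ is not rigid, then $s>0$ and there is a prime divisor $E$ over $S$ for which no element is unavoidable.
\end{proposition}

\begin{proof}
Let $D\neq0$ be a homogeneous locally nilpotent derivation, with $A$ and $F$ as in \ref{lnd}, and let $t$ be a homogeneous local slice.

\medskip
\noindent\textit{The divisor $E$.} The graded ring $A$ has transcendence degree $2$. Inverting its non-zero homogeneous elements gives a ring $F_0[\xi^{\pm1}]$, where $\deg\xi>0$ and $F_0$ is the function field of a smooth projective curve $\Gamma$. The same localization of $B$ is $F_0[\xi^{\pm1},t]$. Its part of degree zero is $F_0[y]$, where $y=t^e\xi^{-e'}$ for some integers $e\geq1$ and $e'$. Thus the function field of $S$ is $F_0(y)$.

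Let $E$ be the curve $y=\infty$ on $\Gamma\times\PPP^1$. On $F_0(y)\subset F(t)$ we have $\ord_E=-\frac1e\deg_t$. Choose $z\in F_0\setminus\bk$ and put $\theta=y^{-1}dy\wedge dz$, so that $\ord_E\theta=-1$.

\medskip
\noindent\textit{Elements of $A$ give $E$-tigers.} The residue form $\omega=x_0^{1-a_0}dx_1\wedge dx_2\wedge dx_3$ is homogeneous of degree $s$ and generates the canonical sheaf of $X\setminus\{0\}$. Define a homogeneous fraction $\phi$ of degree $-s$ by
$$\phi\,\omega=\theta\wedge\frac{d\xi}{\xi}=\frac{e}{t\xi}\,dt\wedge dz\wedge d\xi.$$
The ring $F[t]$ is a localization of $B$ whose spectrum omits the vertex. So both $\omega$ and $dt\wedge dz\wedge d\xi$ generate its module of $3$-forms over $\bk$, and therefore $\phi\in F^*t^{-1}$. Next, let $\rho$ be the fiber coordinate in a local trivialization of the torsor $X^\circ$. Then $\phi\,\omega=(\deg\xi)\,\theta\wedge d\rho/\rho$, which shows that the divisor $K_S$ of $\theta$ equals $\dv(\phi)$.

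For a non-zero $g\in A$, homogeneous of degree $m>0$, put $\Delta_g=\frac sm\dv(g)$. Then $K_S+\Delta_g=\frac1m\dv(\phi^mg^s)$, and $\phi^mg^s$ is a rational function on $S$ which lies in $F^*t^{-m}$. Hence
$$c_E(S,\Delta_g)=\frac1m\ord_E(\phi^mg^s)-\ord_E\theta=\frac1e+1>1.$$
If $s\leq0$, then $\Delta_g\leq0$, and this contradicts $c_E(S,0)\leq1$. So $s>0$, and every $\Delta_g$ is an $E$-tiger.

\medskip
\noindent\textit{No element is unavoidable.} Let $f\in B$ be non-constant and homogeneous. Choose a homogeneous $g\in A$ which is transcendental over $\bk(f)$. Let $Z$ be a component of $V_+(f)$ minimizing $\ord_Z(g)/\ord_Z(f)$, and write the minimum as $i/j$ with $i\geq0$ and $j\geq1$. Then $h=g^j/f^i$ is non-constant, and its divisor is effective and does not contain $Z$. We have $h\in B$ by normality, and $h\in A$ because $h$ divides $g^j$. The $E$-tiger $\Delta_h$ does not contain $V_+(f)$.
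\end{proof}

\section{Proof of the Main Conjecture in dimension $3$}\label{Sec:Three}

\subsection{The eight cases}

The following list is that of \cite[Lemma 4.2.4]{Thesis}.

\begin{lemma}\label{list}
Up to order, the admissible well-formed $4$-tuples with $s>0$ are
\begin{gather*}
(2,3,4,12),\quad(2,3,5,30),\quad(2,3,6,6),\quad(3,3,4,4),\quad(3,3,5,5),\\
(2,4,4,4),\quad(2,3,3,6),\quad(3,3,3,3).
\end{gather*}
\end{lemma}

\begin{proof}
Order the exponents increasingly. Then $a_1\geq3$ and $\frac1{a_0}+\frac1{a_1}+\frac2{a_2}>1$, which gives the first two columns below. By well-formedness, $a_3$ divides $\lcm(a_0,a_1,a_2)$ and is a multiple of each prime power that divides exactly one of $a_0,a_1,a_2$. This gives the last column.
$$
\begin{array}{c|c|l}
(a_0,a_1)&a_2&(a_2,a_3)\\ \hline
(2,3)&3,\dots,11&\mathbf{(3,6)},\ \mathbf{(4,12)},\ \mathbf{(5,30)},\ \mathbf{(6,6)},\ (7,42),\\
&&(8,24),\ (9,18),\ (10,15),\ (10,30),\ (11,66)\\
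(2,4)&4,\dots,7&\mathbf{(4,4)},\ (5,20),\ (6,12),\ (7,28)\\
(2,5)&5,6&(5,10),\ (6,15),\ (6,30)\\
(3,3)&3,4,5&\mathbf{(3,3)},\ \mathbf{(4,4)},\ (4,12),\ \mathbf{(5,5)},\ (5,15)\\
(3,4)&4&(4,6),\ (4,12)
\end{array}
$$
The inequality $\sum1/a_i>1$ holds exactly for the entries in bold.
\end{proof}

\subsection{The simpler cases}

In this subsection $E$ is any prime divisor over $S$, $p$ is a fixed point of its center, and $\Delta$ is an arbitrary $E$-tiger. The element $f$ that we choose will depend only on $p$.

\begin{proposition}\label{typeOne}
If $\ba$ is $(2,3,4,12)$, $(2,3,5,30)$ or $(2,3,6,6)$, then some element is unavoidable for $E$.
\end{proposition}

\begin{proof}
The weights are $(6,4,3,1)$, $(15,10,6,1)$ and $(3,2,1,1)$, and $\Delta\cdot H=sH^2$ equals $\frac13$, $\frac1{15}$ and $1$ respectively. In each case $r_p\leq w_2$ and $w_2\,\Delta\cdot H\leq1$.

If $x_3(p)=0$, let $f=x_3$. Otherwise $r_p=1$, and we let $f=x_2-\lambda x_3^{w_2}$, with $\lambda\in\bk$ chosen so that $f(p)=0$. Either way $r_p\deg f\leq w_2$. Also $B/\langle f\rangle$ has the form $\bk[X_0,X_1,U]/\langle X_0^2+X_1^3+\mu U^N\rangle$ with $\mu\in\bk$, so it is a domain. Thus $Z=\dv(f)$ is a curve through $p$ with $r_p\,\Delta\cdot Z\leq1$. By Lemma \ref{smallCurves}, $\Delta$ contains $Z$.
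\end{proof}

\begin{proposition}\label{typeTwo}
If $\ba=(3,3,b,b)$ with $b\in\{4,5\}$, then some element is unavoidable for $E$.
\end{proposition}

\begin{proof}
The weights are $(b,b,3,3)$, and $\Delta\cdot H=\frac{6-b}{3b}\leq\frac16$. By a \textit{line} we mean a curve $\{x_0=\zeta x_1,\ x_2=\eta x_3\}$ with $\zeta^3=\eta^b=-1$. The divisor $\dv(x_2-\eta x_3)\sim3H$ is a sum of three lines, which are permuted by automorphisms. So every line $Z$ has $\Delta\cdot Z\leq\frac16$. Since $r_p\leq5$, Lemma \ref{smallCurves} shows that $\Delta$ contains all lines through $p$.

If $x_2(p)=x_3(p)=0$, let $f$ be the form $x_0-\zeta x_1$ vanishing at $p$. Then $V_+(f)$ is a union of lines through $p$, and we are done.

Otherwise let $f$ be a non-zero linear form in $x_2,x_3$ vanishing at $p$, and put $T=\dv(f)$. Then $\Delta\cdot T\leq\frac12$. If $x_2^b+x_3^b$ does not vanish at $p$, then $T$ is a curve and $r_p=1$, so Lemma \ref{smallCurves} applies.

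If it does vanish, then $T$ is a sum of three lines meeting only at one point $o$, where $x_0=x_1=0$ and $r_o=3$. Suppose that one of them, $Z$, is not contained in $\Delta$. Then $p\neq o$, so $r_p=1$ and $p$ is a smooth point of $T$. By \eqref{bezout}, the component of $T$ through $p$ has coefficient at most $\mult_o\Delta\leq3\,\Delta\cdot Z\leq\frac12$ in $\Delta$. Let $\Omega$ be obtained from $\Delta$ by deleting the components of $T$. Since $T$ is ample,
$$\mult_p\Delta\leq\tfrac12+\Omega\cdot T\leq\tfrac12+\Delta\cdot T\leq1.$$
This contradicts Lemma \ref{smallCurves}, so $\Delta$ contains $T$.
\end{proof}

\subsection{Rigidity of $B_{2,4,4,4}$, $B_{2,3,3,6}$ and $B_{3,3,3,3}$}

\begin{nothing}\label{weak}
Let $W$ be a smooth projective surface with $-K_W$ nef and $K_W^2=2$. Write $\deg C=-K_W\cdot C$. By adjunction and the Hodge index theorem, the curves of degree $0$ are $(-2)$-curves and the curves of degree $1$ are $(-1)$-curves. \textit{We assume that the $(-2)$-curves are pairwise disjoint.}

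Let $R$ be a $(-2)$-curve, let $C$ be a curve of degree $d\in\{1,2\}$, and put $\kappa=C\cdot R$. The Hodge index theorem for $C+\frac\kappa2R$ gives $2C^2+\kappa^2\leq d^2$, and adjunction gives $C^2\geq d-2$. Hence $\kappa\leq d$.

Given $T\in|-K_W|$, let $T^+$ be the part of $T$ supported on curves of positive degree, so that $\deg T^+=2$. If $R$ occurs in $T$ with multiplicity $\nu\geq1$, then $T\cdot R=0$ gives $2\nu=T^+\cdot R\leq2$. Equality must hold, and so
\begin{equation}\label{shape}
T=T^++\sum_{R\subset T}R,\qquad C\cdot R=\deg C\quad\text{for all $C\subset T^+$ and $R\subset T$,}
\end{equation}
where $R$ runs over $(-2)$-curves.
\end{nothing}

\begin{proposition}\label{degreeTwo}
Let $W$ be as in \ref{weak}, let $\mathcal{L}\subseteq|-K_W|$ be a linear system of dimension $2$, and let $E$ be a prime divisor over $W$. Then there is $T\in\mathcal{L}$ such that every $E$-tiger on $W$ contains $T^+$.
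\end{proposition}

\begin{proof}
Let $q$ be a point of the center of $E$, and let $\sigma:W'\to W$ be its blow-up, with exceptional curve $G$. If $q$ lies on no $(-2)$-curve, choose $q'\in G$ in the center of $E$ on $W'$. If $q$ lies on a $(-2)$-curve $R$, choose any $q'\in G\setminus\tilde R$. Take $T\in\mathcal{L}$ satisfying the two linear conditions
$$q\in T,\qquad q'\in\sigma^*T-G.$$
Then $q\in T^+$, since otherwise $T=R$ near $q$ by \eqref{shape}, against the choice of $q'$.

Suppose that an $E$-tiger $\Delta$ does not contain some component $Z$ of $T^+$. Since $\mult_q\Delta>1$ and $\Delta\cdot Z=\deg Z>0$, we have $\mult_qZ<\deg Z$. Let $C$ be a component of $T^+$ through $q$. There are two possibilities:
\begin{enumerate}[\rm(i)]
\item $T^+=Z=C$ has degree $2$;
\item $T^+=Z+C$ is a sum of two $(-1)$-curves, and $q\notin Z$.
\end{enumerate}
In both, $C$ is smooth at $q$. Write $\Delta=\alpha C+\sum_{R\subset T}\beta_RR+\Omega$, where $\Omega$ is effective and has no component in common with $T$. In (i) we have $\alpha=0$. So in both cases \eqref{shape} gives
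\begin{equation}\label{numbers}
\Omega\cdot T=2-\alpha,\qquad\Omega\cdot R=2\beta_R-\alpha\quad(R\subset T).
\end{equation}
We claim that
\begin{equation}\label{bounds}
\alpha\leq1,\qquad\Omega\cdot R\leq2(1-\alpha)\quad(R\subset T).
\end{equation}
In (i) this follows from $2=\Delta\cdot Z\geq2\beta_R$. In (ii) we have $(T-Z)\cdot Z=2$ and
$$\Delta-\frac\alpha2(T-Z)=\frac\alpha2\,C+\frac12\sum_{R\subset T}(\Omega\cdot R)\,R+\Omega.$$
Intersecting with $Z$ gives $1-\alpha\geq\frac12\sum_{R\subset T}\Omega\cdot R$. Each term of the sum is non-negative, so the claim follows.

Assume first that $q$ lies on no $(-2)$-curve. Then $T=C$ near $q$, so $q'\in\tilde C$. Near $G$, the log pull-back of $\Delta$ is $\alpha\tilde C+\Omega'$, where $\Omega'=\tilde\Omega+(\mult_q\Delta-1)G$ is effective. By \eqref{numbers},
$$(\Omega'\cdot\tilde C)_{q'}=(\Omega\cdot C)_q+\alpha-1\leq\Omega\cdot T+\alpha-1=1.$$
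By Lemma \ref{local}(a), this log pull-back is log-canonical at $q'$. This is impossible, as $q'$ lies in the center of $E$.

Assume now that $q$ lies on a $(-2)$-curve $R$. Then $R\subset T$, because $T\cdot R=0$, and $\Delta=\alpha C+\beta_RR+\Omega$ near $q$. By \eqref{numbers} and \eqref{bounds},
\begin{gather*}
2\mult_q\Omega\leq\Omega\cdot T\leq2,\qquad\Omega\cdot R\leq2(1-\alpha),\\
0\leq\Omega\cdot C\leq\Omega\cdot(T-R)=2(1-\beta_R).
\end{gather*}
In (ii), the curves $C$ and $R$ are transversal because $C\cdot R=1$. In (i), we have $\alpha=0$, so we may replace $C$ by a general curve smooth at $q$; this does not increase $(\Omega\cdot C)_q$. Lemma \ref{local}(b) now shows that $(W,\Delta)$ is log-canonical at $q$, which is again impossible.
\end{proof}

\begin{corollary}\label{typeThree}
If $\ba$ is $(2,4,4,4)$, $(2,3,3,6)$ or $(3,3,3,3)$, then every prime divisor $E$ over $S$ has an unavoidable element.
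\end{corollary}

\begin{proof}
For $(2,4,4,4)$, the weights are $(2,1,1,1)$, we have $s=1$, and $S$ is smooth. For $(2,3,3,6)$, the weights are $(3,2,2,1)$ and $s=2$. Here the singularities of $S$ are the three points $x_0=x_3=0$, which are of type $A_1$ since $r_p=2$. In both cases $K_S^2=2$ and $\dim B_s=3$. The minimal resolution $W\to S$ is crepant, so $W$ is as in \ref{weak} and $E$-tigers pull back to $E$-tigers. Apply Proposition \ref{degreeTwo} to the pull-backs of the divisors $\dv(f)$ with $f\in B_s\setminus\{0\}$. The resulting $f$ is unavoidable, since $T^+$ is the proper transform of $\dv(f)$.

For $(3,3,3,3)$, the surface $S\subset\PPP^3$ is a smooth cubic. Let $\pi:W\to S$ be the blow-up of a point $p$ of the center of $E$, with exceptional curve $G$. Then $\deg G=1$. For a curve $C\subset S$ we have $\deg\tilde C=H\cdot C-\mult_pC\geq0$, with equality only if $C$ is a line through $p$. Such lines have disjoint proper transforms, so $W$ is as in \ref{weak}. Every $E$-tiger $\Delta$ on $S$ has $\mult_p\Delta>1$, so its log pull-back is effective and is an $E$-tiger on $W$.

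Apply Proposition \ref{degreeTwo} to the divisors $\pi^*\dv(f)-G$, where $f$ is a non-zero linear form vanishing at $p$. We obtain an $f$ such that every $E$-tiger on $S$ contains all components of $V_+(f)$ other than lines through $p$. It contains those lines too, by Lemma \ref{smallCurves}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{redCor} and Lemma \ref{veronese}, it suffices to show that $B_\ba$ is rigid when $\ba$ is admissible and well-formed. Suppose that it is not. By Proposition \ref{criterion}, $\ba$ is up to order one of the tuples of Lemma \ref{list}, and some prime divisor over $S$ has no unavoidable element. This contradicts Proposition \ref{typeOne}, Proposition \ref{typeTwo} or Corollary \ref{typeThree}.
\end{proof}

\section{Remarks in Higher Dimensions}\label{Sec:Higher}

The reduction in \cite{Thesis,CD} assumes the Main Conjecture in dimension $n-1$. Corollary \ref{redCor} removes this assumption, so each dimension can be studied separately. The proof of Proposition \ref{criterion} also works for every $n\geq3$, once $dz$ is replaced by $dz_1\wedge\dots\wedge dz_{n-2}$ for a transcendence basis $z_1,\dots,z_{n-2}$ of $F_0$. The construction of unavoidable elements in Section \ref{Sec:Three}, however, relies on intersection theory on surfaces, and we make no claim that such elements exist when $n\geq4$.

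\begin{thebibliography}{DKKW26}

\bibitem[Che14]{Che} I.~Cheltsov, \textit{Del Pezzo surfaces and local inequalities}, in: Automorphisms in Birational and Affine Geometry, Springer, 2014; arXiv:1311.5260.

\bibitem[CPW16a]{CPW1} I.~Cheltsov, J.~Park and J.~Won, \textit{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. 18 (2016), 1537--1564.

\bibitem[CPW16b]{CPW2} I.~Cheltsov, J.~Park and J.~Won, \textit{Cylinders in singular del Pezzo surfaces}, Compos. Math. 152 (2016); arXiv:1311.5257.

\bibitem[Chi23]{Thesis} M.~Chitayat, \textit{Rigidity of Pham-Brieskorn Threefolds}, Ph.D. thesis, University of Ottawa, 2023.

\bibitem[Chi26]{Survey} M.~Chitayat, \textit{A survey on Pham-Brieskorn varieties}, arXiv:2609.20149.

\bibitem[CDa]{CDa1} M.~Chitayat and D.~Daigle, \textit{On the rigidity of certain Pham-Brieskorn rings}, J. Algebra 550 (2020); arXiv:1907.13259.

\bibitem[CDb]{CDa2} M.~Chitayat and D.~Daigle, \textit{Locally nilpotent derivations of graded integral domains and cylindricity}, Transform. Groups.

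\bibitem[CDu25]{CD} M.~Chitayat and A.~Dubouloz, \textit{The rigid Pham-Brieskorn threefolds}, Adv. Math. 482 (2025), 110640; arXiv:2312.07587.

\bibitem[DFM17]{DFM} D.~Daigle, G.~Freudenburg and L.~Moser-Jauslin, \textit{Locally nilpotent derivations of rings graded by a finite abelian group}, Adv. Stud. Pure Math. 75 (2017).

\bibitem[Dol82]{Dol} I.~Dolgachev, \textit{Weighted projective varieties}, Lecture Notes in Math. 956 (1982), 34--71.

\bibitem[DKKW26]{DKKW} A.~Dubouloz, I.-K.~Kim, T.~Kishimoto and J.~Won, \textit{Cylinders in weighted Fano varieties}, arXiv:2603.11490.

\bibitem[FZ03]{FZ} H.~Flenner and M.~Zaidenberg, \textit{Rational curves and rational singularities}, Math. Z. 244 (2003).

\bibitem[Fre17]{Fr} G.~Freudenburg, \textit{Algebraic Theory of Locally Nilpotent Derivations}, second edition, Springer, 2017.

\bibitem[FM13]{FM} G.~Freudenburg and L.~Moser-Jauslin, \textit{Locally nilpotent derivations of rings with roots adjoined}, Michigan Math. J. 62 (2013).

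\bibitem[KZ00]{KZ} S.~Kaliman and M.~Zaidenberg, \textit{Miyanishi's characterization of the affine 3-space does not hold in higher dimensions}, Ann. Inst. Fourier 50 (2000), 1649--1669.

\bibitem[KMc99]{KMc} S.~Keel and J.~McKernan, \textit{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).

\bibitem[KPZ13]{KPZ1} T.~Kishimoto, Yu.~Prokhorov and M.~Zaidenberg, \textit{$\mathbb{G}_a$-actions on affine cones}, Transform. Groups 18 (2013).

\bibitem[KPZ14]{KPZ2} T.~Kishimoto, Yu.~Prokhorov and M.~Zaidenberg, \textit{Unipotent group actions on del Pezzo cones}, Algebr. Geom. 1 (2014); arXiv:1212.4479.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \textit{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
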